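\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\HH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cB{{\mathcal B}}
\newcommand\cO{{\mathcal O}}
\newcommand\bG{{\mathbf G}}
\newcommand\bK{{\mathbf K}}
\newcommand\bM{{\mathbf M}}
\newcommand\bP{{\mathbf P}}
\newcommand\bH{{\mathbf H}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fn{{\mathfrak n}}
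\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\tG{{\widetilde G}}
\newcommand\tK{{\widetilde K}}
\newcommand\pX{{\partial X}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\AV{AV}
\DeclareMathOperator\Dim{Dim}
\DeclareMathOperator\Sing{SS}
\DeclareMathOperator\Inv{Inv}
\allowdisplaybreaks[4]

\begin{document}

\title[Moebius invariant products on symmetric spaces]{Existence and uniqueness of Moebius invariant inner products on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the harmonic functions on any irreducible Riemannian symmetric space
of noncompact type carry, up to a constant factor, at most one nonzero semi-inner product invariant
under all isometries, and we give an integral formula for it. It exists on every such space except
$SO_0(p,q)/SO(p)\times SO(q)$ with $q\equiv2\pmod4$ and $p\ge q+3$ odd, where there is none.
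\end{abstract}

\maketitle

\section{Introduction}
Let $X=G/K$ be an irreducible Riemannian symmetric space of noncompact type, of arbitrary rank.
Here $G$ is the identity component of the group $\tG$ of all isometries of~$X$, which we call the
Moebius group of~$X$. A function on $X$ is \emph{harmonic} if it is annihilated by all $G$-invariant
differential operators without constant term or, equivalently, if it has the mean value property
$$ \int_K f(gkx)\,dk=f(go),\qquad g\in G,\ x\in X, $$
where $o$ is the base point. The space $\HH$ of harmonic functions is preserved by composition
with elements of~$\tG$. For the unit ball of $\RR^n$ with the hyperbolic metric, $\tG$ is the
usual Moebius group and $\HH$ consists of the $H$-harmonic functions. For the unit ball of $\CC^n$
one gets the $M$-harmonic functions.

The holomorphic Dirichlet space on the disc is characterized by its Moebius invariance~\cite{AF1},
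and invariant Hilbert spaces of holomorphic functions have been described on all bounded symmetric
domains \cite{AF2},~\cite{FK}. Stoll \cite[p.~180]{St} asked for a counterpart of the Dirichlet space
among $H$-harmonic functions. Blaschke, Engli\v s and Youssfi \cite{BEY} constructed one, and
Blaschke and Engli\v s \cite{BE} proved that it is unique. The $M$-harmonic Dirichlet space is due to
Engli\v s and Youssfi~\cite{EY}. These papers use the fact that each representation of $K$ occurs in
$\HH$ at most once, so that an inner product is a sequence of numbers. In higher rank
the multiplicities are unbounded.

In this paper we answer Stoll's question, both existence and uniqueness, for every~$X$.
The points $\xi$ of the Furstenberg boundary $\pX$ are the minimal parabolic subalgebras of the Lie algebra
of~$G$. Let $B$ be the Killing form and $\theta$ the Cartan involution. Choose a basis $E_i(\xi)$ of the
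nilradical of~$\xi$ which is orthonormal for $-B(\cdot,\theta\,\cdot)$, and put
$$ \Delta(\xi,\eta):=\big|\det\big[B(E_i(\xi),E_j(\eta))\big]\big|. $$
For Poisson integrals $f,h$ of smooth functions $f^*,h^*$ on~$\pX$, set
\begin{equation}\label{form}
\spr{f,h}_\circ:=\lim_{s\to-1}\,(s+1)^k\int_\pX\int_\pX f^*(\xi)\overline{h^*(\eta)}\,
\Delta(\xi,\eta)^s\,d\sigma(\xi)\,d\sigma(\eta).
\end{equation}
Here $\sigma$ is the $K$-invariant probability measure, the distribution $\Delta^s$ is continued
meromorphically from $\operatorname{Re}s>0$, and $k$ is the order of its pole at~$s=-1$.
On the real ball $\Delta=(|\xi-\eta|/2)^{2n-2}$, and \eqref{form} is a multiple of the product
from~\cite{BEY}; for $n=2$ it is a version of Douglas' formula for the Dirichlet integral.

\begin{theorem*} Every Moebius invariant semi-inner product on $\HH$ is a constant multiple
of~\eqref{form}. A nonzero one exists, that is, the form \eqref{form} is semidefinite, if and only if $X$ is
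not one of the spaces
\begin{equation}\label{exc}
SO_0(p,q)/SO(p)\times SO(q),\qquad q\equiv2\pmod 4,\quad p\ge q+3\text{ odd}.
\end{equation}
\end{theorem*}

In particular, every irreducible bounded symmetric domain has a unique harmonic Dirichlet space, apart from
the Lie balls of odd dimension at least five, which have none. We also identify the null space
of~\eqref{form}, the type of unitary representation that arises, and the semi-inner products invariant only under~$G$.

The form \eqref{form} is the leading term of a Knapp--Stein intertwining operator~\cite{KnS}, and the
closest earlier results belong to representation theory. In rank one the theorem can be read off from the
work of Johnson and Wallach \cite{JW},~\cite{Jo}. For quasi-split $G$ the representations involved are the
large representations of Kostant \cite{Ko} and Vogan~\cite{V1}, and our uniqueness proof is in the spirit of
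those papers. Matumoto \cite{Ma} studied embeddings of derived functor modules into degenerate principal series.
Matumoto and Trapa \cite{MT} proved for $U(p,q)$, $Sp(p,q)$ and $SO^*(2n)$ that, when such a series has the infinitesimal
character of a finite-dimensional representation, its constituents of maximal Gelfand--Kirillov dimension are derived
functor modules. For those three families this contains the main step of our existence proof.
We know of no earlier treatment of general~$G$, nor of an earlier appearance of the family~\eqref{exc}.

Uniqueness comes from the theorems of Kostant and Rallis, applied to Taylor expansions at~$o$.
For existence we complexify~$\pX$. The boundary values of $K$-finite harmonic functions then become the regular
functions on an open orbit in a flag variety, while unitary representations live on closed orbits.
We descend from the former to the latter one restricted root at a time, discarding at each step whatever is too small
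to carry an invariant form. The pattern of the descent is borrowed from the case of the full flag variety
\cite{LV},~\cite{Sp}, where the fibres are projective lines. Our fibres are mostly quadrics. Those of odd dimension
at least three contribute an operator of order two, which is the source of the congruence in~\eqref{exc}.

Section~\ref{prelim} fixes the notation and lists the results we quote. Section~\ref{prep} contains the
calculations in the fibres. Uniqueness is proved in Section~\ref{uniq} and existence in
Section~\ref{exist}. The last section, Section~\ref{except}, deals with the spaces~\eqref{exc}.

\section{Notation and preliminaries}\label{prelim}
Let $\fg_0$ be the Lie algebra of~$G$, so that $\tG=\operatorname{Aut}\fg_0$, and let $\tK$ be the stabilizer of $o$
in~$\tG$. Other Lie algebras are complexified. Thus $\fg=\fk\oplus\fs$ is the Cartan decomposition, and
$\fa,\fn,\fp$ belong to $A$, $N$ and a minimal parabolic subgroup $P=MAN$, with $\pX=G/P=K/M$.
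We put $d:=\dim\fn=\dim\pX$. The restricted roots form the system~$\Sigma$, with root spaces $\fg_\gamma$
of dimension~$m_\gamma$. Boldface letters denote complexifications inside the adjoint group $\bG$ of~$\fg$.
Note that $\bK$ is connected.

\subsection*{Semi-inner products}
We write $gf:=f\circ g^{-1}$. Each $f\in\HH$ is real-analytic, and its Peter--Weyl expansion
$f=\sum_\delta f_\delta$ under $K$ converges in $C^\infty(X)$. Let $\HH_K$ be the space of finite sums.
By Helgason's theorem \cite[Chapter~III]{He2}, the Poisson integral is an equivariant bijection from the $K$-finite
functions on $\pX$ onto~$\HH_K$. So $\HH_K$ and its $K$-finite dual $Y$ are the spherical principal series
modules with the Weyl conjugate parameters $\mp\rho$. They have finite $K$-multiplicities, finite length,
and the same composition factors. The functionals $f\mapsto(uf)(o)$, $u\in U(\fg)$, form a $K$-stable subspace
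of $Y$ which separates~$\HH_K$, whence
\begin{equation}\label{cyc} Y=U(\fg)\,\mathrm{ev}_o,\qquad \mathrm{ev}_o(f):=f(o). \end{equation}

As in~\cite{BE}, a \emph{semi-inner product} on $\HH$ is a $K$-invariant positive semidefinite Hermitian form
on~$\HH_K$, whose semi-norm is extended to $\HH$ by
$$ \|f\|^2=\sum_\delta\|f_\delta\|^2\in[0,\infty]. $$
It is \emph{Moebius invariant} if $\|f\circ\phi\|=\|f\|$ for all $f\in\HH$ and $\phi\in\tG$.
A sesquilinear form on $\HH_K$ will be called \emph{invariant} if it is preserved by $\tK$ and the elements
of $\fg_0$ are skew with respect to it.

\begin{lemma}\label{infin} A semi-inner product is Moebius invariant if and only if it is an invariant form
on~$\HH_K$. The same holds with $G,K$ in place of $\tG,\tK$. \end{lemma}

\begin{proof} For $h\in\HH_K$, the finite sum $\spr{f,h}=\sum_\delta\spr{f_\delta,h_\delta}$ is a continuous
functional of $f\in\HH$. By~\eqref{cyc}, $g\mapsto\spr{gf,h}$ is real-analytic.
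Moebius invariance gives $\spr{gf,h}=\spr{f,g^{-1}h}$ for $f,h\in\HH_K$ by polarization, and we may differentiate.

Conversely, let the form be invariant. By Harish-Chandra's theorem, the completion of $\HH_K$ modulo the null
space carries a unitary representation $\varrho$ of~$G$, for which the classes $[h]$, $h\in\HH_K$, are analytic vectors.
Any $f\in\HH$ with $\|f\|<\infty$ defines a vector $[f]$ of this completion. The analytic functions $\spr{gf,h}$ and
$\spr{[f],\varrho(g^{-1})[h]}$ have the same derivatives at $g=1$, so they coincide on~$G$.
Thus $[(gf)_\delta]=(\varrho(g)[f])_\delta$ for all~$\delta$, and $\|gf\|=\|f\|$. Applying this to $g^{-1}$ takes care of
infinite norms. Finally, $\tG=G\tK$. \end{proof}

\subsection*{Associated varieties}
Identify $\fg$ with its dual by~$B$, and let $\cN$ be the cone of nilpotent elements of~$\fs$.
Kostant and Rallis \cite{KR} proved the following.
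\begin{itemize}
\item[(KR)] The $K$-invariant polynomials on $\fs$ without constant term generate the full ideal of~$\cN$, and
$\CC[\cN]\cong\CC[\bK/\bM]$ as $K$-modules. Each irreducible component of $\cN$ has dimension $d$ and contains
a dense $\bK$-orbit. The group $\tK$ permutes the components transitively.
Moreover $\dim\bG e=2\dim\bK e$ for $e\in\fs$.
\end{itemize}
The elements of these dense orbits are called \emph{principal}.

A $(\fg,K)$-module $V$ of finite length has good filtrations. The support $\AV(V)\subset\cN$ of the
$S(\fs)$-module $\gr V$ does not depend on the filtration, and its dimension $\Dim V$ equals that of the dual
module~\cite{V1}. For a principal~$e$, the module $\gr V$ also determines a class $\chi_e(V)$ in the Grothendieck group
of representations of the stabilizer of $e$ in~$\bK$. This class is independent of the filtration and additive
in~$V$, and if $\gr V$ is a vector bundle along $\bK e$ it is the fibre at~$e$ \cite[Theorem~2.13]{V3}.

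\subsection*{Sheaves on the flag variety}
Let $Z=\bG/\bP$ be the variety of the conjugates $\fp_z$ of~$\fp$, with base point~$z_0$.
It has dimension~$d$, and $\theta$ acts on it, since $\theta\fp$ is conjugate to~$\fp$.
The cotangent space at $z$ is the nilradical $\fn_z$ of~$\fp_z$, which gives the moment map $\mu:T^*Z\to\fg$.
By Richardson's theorem~\cite{Ri}, $\bG$ has an open orbit in~$T^*Z$, and this orbit is the full preimage of its
image under~$\mu$. We call its elements \emph{generic} covectors. An algebraically constructible complex of sheaves $\cF$ is
\emph{small} if its singular support $\Sing(\cF)$ contains no generic covector.
The same terms will be used on other flag varieties.

For a locally closed set~$S$, let $\CC_S$ be the constant sheaf on $S$ extended by zero, and $[S]$ its class in
the Grothendieck group of constructible complexes on~$Z$. We write $\equiv$ for congruence modulo the classes of small
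complexes. The singular support of a complex is the union of those of the composition factors of its perverse cohomology
sheaves. Hence the group of congruence classes is free, with basis the simple perverse sheaves which are not small.
We shall use four standard facts; see \cite{HTT} and \cite{KS} for background.
\begin{itemize}
\item[(A)] A $\bK$-equivariant coherent $\mathcal D_Z$-module $\cM$ determines the $(\fg,K)$-module $\Gamma(Z,\cM)$
and, contravariantly, its perverse sheaf of solutions~$\cF$. Both functors are exact and preserve simplicity, and
$\AV(\Gamma(Z,\cM))=\mu(\Sing(\cF))$. The module $\Gamma(Z,\cM)$ determines the pullback of $\cM$ to the
full flag variety. This holds on any flag variety of $\bG$ \cite{BB},~\cite{BoB}.
\item[(B)] The orbit $\Omega=\bK z_0=\bK/\bM$ is open and affine, and its regular functions are the $K$-finite
functions on~$\pX$. Thus the direct image of $\cO_\Omega$ has sections $\HH_K$ and solutions~$\CC_\Omega[d]$.
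\item[(C)] In any flag variety of~$\bG$, the $\bK$-orbit $C$ of a $\theta$-stable parabolic subalgebra is closed.
The local cohomology module $\cB_C$ of $\cO$ along~$C$, whose solutions are $\CC_C[\dim C]$, has as its sections
a derived functor module $A_\fq(0)$, and each $A_\fq(0)$ arises in this way \cite{HMSW},~\cite{Ch}.
These modules are unitary~\cite{V2}. Conversely, every simple unitary $(\fg,K)$-module with the infinitesimal character
of the trivial module is some $A_\fq(0)$~\cite{SR}.
\item[(D)] Let $\psi$ be a regular function on a smooth variety and $\cF$ a perverse sheaf on $\{\psi\ne0\}$.
Then the extension of $\cF$ by zero is perverse. Its characteristic cycle is the limit, as $s\to0$, of the
characteristic cycle of $\cF$ translated by $s\,d\psi/\psi$ \cite[\S3]{Gi}.
\end{itemize}

\subsection*{Fibres of rank one}
For an indivisible root~$\gamma$, the spaces $\fg_{\pm\gamma}$ generate the complexification $\fg^\gamma$ of a simple
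algebra of real rank one. Its group $\bG^\gamma$ contains a representative $n_\gamma\in K$ of the
reflection~$s_\gamma$. For a simple root~$\alpha$, let $\bP_\alpha$ be the parabolic subgroup generated by $\bP$
and~$\bG^\alpha$, and let
$$ \pi_\alpha:Z\to\bG/\bP_\alpha $$
be the projection. Its fibre $F=\bP_\alpha/\bP$ is the variety of conjugates of $\fp\cap\fg^\alpha$ in~$\fg^\alpha$, and
$\bP_\alpha$ acts on it through the adjoint group of~$\fg^\alpha$. If $2\alpha\notin\Sigma$, then $\fg^\alpha$ comes from
$\mathfrak{so}(m_\alpha+1,1)$ and $F$ is the quadric of isotropic lines in $\CC^{m_\alpha+2}$.
Two such lines represent opposite parabolic subalgebras exactly when they are not orthogonal.

From the classification \cite[Chapter~X]{He1} we need only this.
\begin{itemize}
\item[(T1)] If $\Sigma$ is reduced, each $m_\gamma$ is $1$ or even, except for the long roots of $\mathfrak{sp}(p,p)$
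(type~$C_p$) and the short roots of $\mathfrak{so}(p,q)$ with $p-q\ge3$ odd (type~$B_q$).
\item[(T2)] If $\Sigma$ is not reduced, it has type~$BC$, the indivisible roots have even multiplicity, the
others have odd multiplicity, and $\theta$ is inner.
\end{itemize}
In the case (T2) the group $M$ is connected, because $K/M$ has no Bruhat cells of dimension one.

\section{Preparatory calculations}\label{prep}
We begin with some ways of recognizing small complexes. Throughout this section $\alpha$ is a simple root
and $F$ is a fibre of~$\pi_\alpha$.

\begin{lemma}\label{restr} A generic covector of $Z$ restricts to a generic covector of~$F$.
The moment map of $F$ is injective on generic covectors. \end{lemma}

\begin{proof} The restriction $T^*_{z_0}Z\to T^*_{z_0}F$ is onto and $\bP$-equivariant. It therefore takes the dense
$\bP$-orbit to a dense orbit, which must lie in the open invariant set of generic covectors.
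Next, a nonzero real $e\in\fg_\alpha$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element $h\in\fa$ has
$\alpha(h)=2$. Hence $[\fp\cap\fg^\alpha,e]=\fn\cap\fg^\alpha$, so $e$ is generic for~$F$. Also $\fp\cap\fg^\alpha$ is the
Jacobson--Morozov parabolic subalgebra of~$e$, which is determined by~$e$. \end{proof}

In particular, all complexes pulled back by $\pi_\alpha$ are small.

Let $F=\pi_\alpha^{-1}(y)$, $O=\bK y$, and let $\bH$ be the stabilizer of $y$ in~$\bK$. Then
$\pi_\alpha^{-1}(O)=\bK\times_\bH F$. So an $\bH$-equivariant perverse sheaf $\cF$ on $F$ extends to a
$\bK$-equivariant one on $\pi_\alpha^{-1}(O)$, after a shift by $\dim O$, and this extension is an exact functor.
Extending further by zero we get a complex $\widetilde\cF$ on~$Z$.

\begin{lemma}\label{spread} If $\cF$ is small, so is $\widetilde\cF$. \end{lemma}

\begin{proof} Let $\Lambda\subset T^*Z$ be the closed set of covectors whose restriction to the fibre is not generic.
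It is stable under the addition of covectors pulled back by~$\pi_\alpha$. By Lemma~\ref{restr} it suffices to show
that $\Sing(\widetilde\cF)\subset\Lambda$. Over the complement of $\overline O\setminus O$ this holds, and
$\widetilde\cF$ is perverse there, because $\bK\times_\bH F$ is locally a product.
On an affine open subset of $\bG/\bP_\alpha$, write $\overline O\setminus O$ as the common zero set of
$\psi_1,\dots,\psi_l$. By Mayer--Vietoris, $\widetilde\cF$ is obtained there by successive cones from the extensions by
zero of its restrictions to the sets $\{\psi\circ\pi_\alpha\ne0\}$, where $\psi$ is a nonempty product of some~$\psi_i$.
By~(D), each of these extensions has singular support in~$\Lambda$. \end{proof}

By a \emph{kernel} we mean a complex $\cK$ on $Z\times Z$ which is constructible with respect to the $\bG$-orbits.
It acts by $\cK*\cF:=Rp_{1*}(\cK\otimes p_2^{-1}\cF)$, where $p_1,p_2$ are the projections.
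The orbits are simply connected, since their stabilizers are connected and contain a maximal torus.
So the action of $\cK$ on the Grothendieck group depends only on the Euler characteristics of its stalks.

\begin{lemma}\label{conv} If $\cF$ is small, so is $\cK*\cF$. \end{lemma}

\begin{proof} Every $(\xi,\xi')\in\Sing(\cK)$ is conormal to an orbit, that is, $\mu(\xi)+\mu(\xi')=0$.
In particular $\xi=0$ forces $\xi'=0$, so the estimates for noncharacteristic tensor products and proper direct images
\cite[Propositions 5.4.14 and~5.4.4]{KS} apply. They give $\mu(\Sing(\cK*\cF))\subset\mu(\Sing(\cF))$. \end{proof}

For $2\alpha\notin\Sigma$, let $T_\alpha$ be the operator whose kernel is the constant sheaf on the set of pairs of
opposite points in a common fibre of~$\pi_\alpha$. By Lemma~\ref{conv} it acts on congruence classes.

\begin{proposition}\label{quad} If $m_\alpha=1$, then $T_\alpha\equiv-1$. If $m_\alpha$ is even, then $T_\alpha\equiv1$.
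If $m_\alpha\ge3$ is odd, then $T_\alpha^2\equiv1$. \end{proposition}

\begin{proof} Put $m=m_\alpha$. Let $E$ be the set of pairs in a common fibre, $R\subset E$ the set of orthogonal pairs,
and $D$ the diagonal. We use the same letters for the operators given by their constant sheaves, so $D=1$.
The image of $E$ consists of pullbacks. Hence $E\equiv0$ and $T_\alpha=E-R\equiv-R$. For $m=1$ we have $R=D$.

Let $m\ge3$ be odd. The stalk of the kernel of $R^2$ at $(z,z')\in E$ is the cohomology of
$F\cap z^\perp\cap z'^\perp$. Recall that a smooth quadric of odd dimension $j\ge-1$ has Euler characteristic $j+1$.
If $z,z'$ are not orthogonal, the intersection is a quadric of dimension $m-2$, with characteristic $m-1$.
If they are orthogonal and distinct, it is a cone with vertex a line over a quadric of dimension $m-4$, with
characteristic $2+(m-3)=m-1$. If $z=z'$, it is a cone with vertex a point, with characteristic $1+(m-1)$.
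Thus
$$ R^2=D+(m-1)E\equiv1. $$

Let $m=2j$. Consider the variety $I$ of pairs $(z,\Pi)$, where $\Pi$ is a $j$-dimensional projective subspace in a fibre
and $z\in\Pi$. Its projections $a(z,\Pi)=z$ and $b(z,\Pi)=\Pi$ are smooth and proper. The complex
$$ Ra_*\,b^{-1}Rb_*\,a^{-1}\cF $$
is small for every~$\cF$. Indeed, each covector in its singular support vanishes on some $T_z\Pi$, which is a maximal isotropic
subspace of~$T_zF$. Its restriction to the fibre is therefore isotropic, hence not generic.
The kernel of this functor has at $(z,z')$ the cohomology of the variety of all $\Pi$ through $z$ and~$z'$.
The maximal isotropic subspaces of $\CC^{2i}$ form a variety of characteristic~$2^i$. So we get $2^j$ on~$D$,
$2^{j-1}$ on $R\setminus D$, and $0$ elsewhere. Thus $2^{j-1}(R+D)\equiv0$. There is no torsion, so $R\equiv-1$. \end{proof}

For the fibres which are not quadrics we need a local computation. The dot denotes the standard bilinear form.

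\begin{lemma}\label{local} Let $b\ge2$ be even, $c\ge0$, $r=b+c$, and
$$ \psi(v,t)=(v\cdot v)^2+t\cdot t,\qquad (v,t)\in\CC^b\times\CC^c. $$
Then the perverse sheaf $\CC_{\{\psi\ne0\}}[r]$ contains the skyscraper sheaf~$\CC_{\{0\}}$, and $T^*_0\CC^r$ has
multiplicity one in its characteristic cycle. \end{lemma}

\begin{proof} As $b$ is even, there are integers $i,j\ge0$ with $2i+b+2c=4j$. The holomorphic $r$-form
$\omega=(v\cdot v)^i\psi^{-j}\,dv\wedge dt$ is invariant under $(v,t)\mapsto(\lambda v,\lambda^2t)$.
Let $\mathcal E$ be the generator of this action and $S=\{\psi=1\}\cap\RR^r$, a compact hypersurface of $\RR^r$ transversal
to~$\mathcal E$. The integral of $\omega$ over the cycle swept out by $S$ for $|\lambda|=1$ is
$$ 2\pi\sqrt{-1}\int_S(v\cdot v)^i\,\iota_{\mathcal E}(dv\wedge dt)\ne0. $$
Hence $H^r(\{\psi\ne0\})\ne0$. By homogeneity, this is the stalk at $0$, in degree zero, of the direct image of
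$\CC[r]$ from $\{\psi\ne0\}$. That direct image thus has a nonzero morphism to~$\CC_{\{0\}}$, and Verdier duality
gives the first claim.

By~(D), the multiplicity is the number of solutions of $s\,d\psi/\psi=(\eta,\zeta)$ which tend to $0$ with~$s$,
for $(\eta,\zeta)$ in general position. The equations are
$$ 4s(v\cdot v)v=\psi\eta,\qquad 2st=\psi\zeta,\qquad\psi\ne0. $$
Put $A=\eta\cdot\eta\ne0$. Then $v=\lambda\eta$ with $\lambda\ne0$, $\psi=4s\lambda^3A$ and $t=2\lambda^3A\zeta$.
Substituting into the definition of $\psi$ leaves the single equation
$$ 4s=A\lambda\,(1+4\lambda^2\,\zeta\cdot\zeta). $$
Exactly one of its roots tends to~$0$. The resulting solution depends holomorphically on $(\eta,\zeta)$, so it is simple. \end{proof}

\section{Uniqueness}\label{uniq}
Using~\eqref{cyc}, filter $Y$ by the order of differentiation at~$o$. This is a good filtration, stable under~$\tK$.

\begin{lemma}\label{grY} We have $\gr Y=\CC[\cN]$. Every nonzero submodule $W\subset Y$ has $\Dim W=d$, and
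$\chi_e(W)$ is the trivial character for each principal $e\in\AV(W)$. \end{lemma}

\begin{proof} The functional $\mathrm{ev}_o$ is annihilated by $\fk$ and, by the definition of~$\HH$, by the
symmetrizations of the homogeneous elements of $S(\fs)^K$ of positive degree. By (KR), $\gr Y$ is thus a quotient
of~$\CC[\cN]$. Both have the $K$-multiplicities of $\CC[\bK/\bM]$, which are finite, so they are equal.
Now $\gr W$ is a nonzero $\bK$-stable ideal of the reduced ring~$\CC[\cN]$. Its support is a nonempty union of components,
and along the dense orbit of each of them it is the structure sheaf. \end{proof}

\begin{theorem}\label{Tuniq} The form \eqref{form} is nonzero, Hermitian and invariant, and every invariant
sesquilinear form on $\HH_K$ is a multiple of it. Its null space $\HH^0$ is the largest submodule of $\HH_K$
with $\Dim\HH^0<d$. \end{theorem}

\begin{proof} Let $Y_0$ be a simple $(\fg,\tK)$-submodule of~$Y$. The ideal $\gr Y_0$ is $\tK$-stable, so by (KR) it
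vanishes identically on no component of~$\cN$. Hence $\Dim Y/Y_0<d$. Let $\HH^0\subset\HH_K$ be the annihilator of~$Y_0$.
It is dual to $Y/Y_0$, so $\Dim\HH^0<d$, while $\HH_K/\HH^0$ is a simple $(\fg,\tK)$-module with $\Dim=d$.
Thus $\HH^0$ is the largest submodule with $\Dim<d$.

Since $\HH_K$ is closed under complex conjugation, invariant forms correspond to $(\fg,\tK)$-homomorphisms
$\Phi:\HH_K\to Y$, via $\Phi(f)(h)=\spr{f,\overline h}$. Lemma~\ref{grY} gives $\Phi(\HH^0)=0$.
If $\Phi\ne0$, its kernel is therefore $\HH^0$, and its image is simple with $\Dim=d$. The image then maps to zero
in $Y/Y_0$, so it equals~$Y_0$. By Schur's lemma, $\Phi$ is unique up to a scalar.

It remains to examine~\eqref{form}. The function $\Delta^2$ is real-analytic, so $\Delta^s$ continues meromorphically
as a distribution~\cite{At}. Its leading Laurent coefficient at $s=-1$ is nonzero, real and symmetric. As $K$-finite functions are dense in
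$C^\infty(\pX)$, it defines a nonzero Hermitian form on~$\HH_K$. Let $J_\phi$ be the Jacobian of $\phi\in\tG$ on~$\pX$.
The nilradical of $\xi$ is the cotangent space $T^*_\xi\pX$, and $\phi$ preserves~$B$, so
$$ \Delta(\phi\xi,\phi\eta)=J_\phi(\xi)J_\phi(\eta)\Delta(\xi,\eta). $$
Consequently the double integral in \eqref{form} is unchanged when $f^*,h^*$ are replaced by
$J_\phi^{s+1}\,f^*\circ\phi$ and $J_\phi^{s+1}\,h^*\circ\phi$. Comparing the leading coefficients at $s=-1$ gives the
invariance. \end{proof}

By Lemma~\ref{infin}, this proves the first assertion of the main theorem.

\section{Existence}\label{exist}
In view of (B) and~(C), our task is to express $[\Omega]$ through closed orbits. For $g\in\bG$ put
$$ \theta_g=\Ad(g)^{-1}\theta\Ad(g),\qquad \bK^g=g^{-1}\bK g,\qquad Q_g=\bK gz_0. $$
Call $g$ \emph{admissible} if $\theta_g\fa=\fa$. Then $\theta_g$ permutes the roots. We call $\gamma$ \emph{real}
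if $\theta_g\gamma=-\gamma$, and let $\Inv(g)$ be the set of indivisible $\gamma>0$ with $\theta_g\gamma<0$.
For $g=1$ all roots are real and $Q_g=\Omega$. If $\Inv(g)$ is empty, then $gz_0$ is fixed by~$\theta$.
We describe two kinds of steps which make $\Inv(g)$ smaller.

\begin{lemma}[complex step]\label{cstep} Let $g$ be admissible, and let $\alpha\in\Inv(g)$ be simple and not real, with
$2\alpha\notin\Sigma$. Then $g'=gn_\alpha$ is admissible, $\theta_{g'}=s_\alpha\theta_gs_\alpha$ on~$\fa$,
$$ \Inv(g')=s_\alpha\big(\Inv(g)\setminus\{\alpha,-\theta_g\alpha\}\big),\qquad\text{and}\qquad [Q_g]=T_\alpha[Q_{g'}]. $$
\end{lemma}

\begin{proof} Put $\tau=\theta_{g'}$. The root $\tau\alpha=s_\alpha(-\theta_g\alpha)$ is positive and not proportional
to~$\alpha$. As $s_\alpha$ permutes the positive roots other than~$\alpha$, the formula for $\Inv(g')$ follows.

Let $\bH=\bK^{g'}\cap\bP_\alpha$. It lies in the connected group $\bP_\alpha\cap\tau\bP_\alpha$.
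The Lie algebra of this group does not involve the root~$-\alpha$, so $\bH\subset\bP$.
On the other hand, the Lie algebra of $\bH$ contains $(\fn\cap\tau\fn)^\tau$, and with it $x+\tau x$ for all $x\in\fg_\alpha$.
Here $\tau x$ acts trivially on $F=\bP_\alpha/\bP$. Hence $\bH$ fixes $z_0$ and acts transitively on the points
of $F$ opposite to~$z_0$, one of which is $n_\alpha^{-1}z_0$.
Translating by~$g'$, we see that $Q_{g'}$ meets each fibre over $\pi_\alpha(Q_{g'})$ in one point, and $Q_g$ meets it
in the set of opposite points. This is the last claim. \end{proof}

Now let $\alpha$ be a real simple root for an admissible~$g$, and put $\tau=\theta_g$ and $\bH=\bK^g\cap\bP_\alpha$.
As $\tau$ preserves~$\fg^\alpha$, it induces an involution $\iota$ of $F=\bP_\alpha/\bP$, viewed as a variety
of subalgebras of~$\fg^\alpha$. Let $F^\iota$ be its fixed set, and let $F^\circ$ be the set of those $z$ which are opposite
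to~$\iota z$. The complement of $F^\circ$ is a divisor, given by the determinant of the Killing form between the two nilradicals.

\begin{lemma}[real step]\label{rstep} We have $F^\circ=\bH z_0$, and $F^\iota$ is a finite union of closed $\bH$-orbits.
Each of these is $\bH hz_0$ for some $h\in\bG^\alpha$ such that $g'=gh$ is admissible, $\theta_{g'}=s_\alpha\theta_g$
on~$\fa$, and
$$ \Inv(g')=s_\alpha\big(\Inv(g)\setminus\{\alpha\}\big). $$
The real roots for $g'$ are the real roots for $g$ orthogonal to~$\alpha$. \end{lemma}

\begin{proof} The centralizer of $\ker\alpha\subset\fa$ is a $\tau$-stable Levi factor of
$\bP_\alpha\cap\tau\bP_\alpha$. So the Levi component of an element of $\bH$ is fixed by~$\tau$, and the action of $\bH$
on $F$ commutes with~$\iota$. The Lie algebra of $\bH$ contains $(\fg^\alpha)^\tau$.
If a parabolic subalgebra $\fq$ of $\fg^\alpha$ is opposite to $\tau\fq$, then $(\fg^\alpha)^\tau+\fq=\fg^\alpha$.
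Thus all orbits in the irreducible variety $F^\circ\ni z_0$ are open, and there is only one.
At a fixed point~$\fq$, the tangent space of the smooth variety $F^\iota$ is $(\fg^\alpha/\fq)^\tau$.
So all orbits in $F^\iota$ are open in~$F^\iota$, hence closed.

A $\tau$-stable $\fq$ has a $\tau$-stable Levi factor. Choose $h\in\bG^\alpha$ which carries $\fp\cap\fg^\alpha$ and its
standard Levi factor to this pair. Then $\theta_{gh}$ preserves the standard Levi factor and $\fn\cap\fg^\alpha$, hence
the trace of the former on the latter. The element dual to this trace is a multiple of the coroot of~$\alpha$,
which is therefore fixed. On $\ker\alpha$ we have $\theta_{gh}=\tau$, since $h$ centralizes it.
So $\theta_{gh}=s_\alpha\tau$ on~$\fa$, which implies the remaining claims. \end{proof}

We choose one $g'$ for each orbit in~$F^\iota$, and call these the \emph{successors} of~$g$. In a complex step the
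only successor is $gn_\alpha$. Observe that
\begin{equation}\label{conn}
\text{if $\bK^g\cap\bP$ is connected, so are $\bK^g\cap\bP_\alpha$ and all $\bK^{g'}\cap\bP$.}
\end{equation}
Indeed, in both steps $\bK^g\cap\bP_\alpha$ has an open, hence connected, orbit in $F$ with stabilizer $\bK^g\cap\bP$.
The orbits belonging to the successors are complete, and parabolic subgroups of a connected group are connected.

\begin{lemma}\label{nonred} In a real step, suppose that $2\alpha\in\Sigma$ and that $\bK^g\cap\bP$ is connected.
Then $[Q_g]$ is congruent to an integer combination of the classes $[Q_{g'}]$ of the successors. \end{lemma}

\begin{proof} By~\eqref{conn}, $\bH$ is connected. So its orbits in $F^\iota$ are the components $C$ of~$F^\iota$, and
a perverse sheaf has at most one $\bH$-equivariant structure. By Lemma~\ref{spread} it is enough to show that every
composition factor of $\cF=\CC_{F^\circ}[\dim F]$ is either small or one of the $\CC_C[\dim C]$.

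A covector $\xi\in\Sing(\cF)$ at $z$ is conormal to the $\bH$-orbit of~$z$. As an element of $\fg^\alpha$ it thus satisfies
$\tau\xi=-\xi$, so it is also a covector at~$\iota z$. If it is generic, Lemma~\ref{restr} gives $\iota z=z$.
Hence each component of $\Sing(\cF)$ which contains a generic covector is a conormal bundle $T^*_CF$.
We claim that, in suitable coordinates near a point of such a~$C$, the pair $(F^\circ,C)$ is the product of an affine space
with the pair $(\{\psi\ne0\},\{0\})$ of Lemma~\ref{local}. Granting this, $\CC_C[\dim C]$ is a composition
factor of $\cF$ and accounts for the whole multiplicity of~$T^*_CF$. As characteristic cycles of perverse sheaves are additive
and effective, all other factors are small.

To prove the claim, translate by the element $h$ belonging to~$C$. We may then assume that $z_0\in C$ and that $\iota$ is
induced by $\tau'=\theta_{g'}$, where $\tau'\alpha=\alpha$. Equip the root spaces with the quadratic forms $-B(x,\theta x)$,
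suitably scaled. The algebra $\overline\fn=\fg_{-\alpha}\oplus\fg_{-2\alpha}$ has two familiar properties
\cite[Chapter~IX, \S3]{He1},~\cite{CDKR}, which pass from real to complex points because they come from polynomial identities:
\begin{itemize}
\item[(i)] if $t\in\fg_{-2\alpha}$ and $t\cdot t\ne0$, then $t\cdot[v,v']$ is a symplectic form on~$\fg_{-\alpha}$;
\item[(ii)] $\exp(v+t)z_0$ is opposite to $z_0$ if and only if $(v\cdot v)^2+t\cdot t\ne0$.
\end{itemize}

By (T2), $\tau'$ is inner, and it normalizes~$\fa$. The stabilizer of $\alpha$ in the Weyl group is generated by
reflections. So $\tau'=\Ad(amk)$, where $a\in\exp\fa$, $m\in\bM$, and $k$ is a product of elements $n_\gamma$
with $\gamma\perp\alpha$. The element $mk$ preserves the quadratic forms, while $a$ multiplies the form on $\fg_\alpha$
by~$a^{2\alpha}$. Take a generic $\xi\in\fg_\alpha\oplus\fg_{2\alpha}$ with $\tau'\xi=-\xi$. Its component in $\fg_\alpha$
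is not isotropic, since isotropy is a proper closed $\bP$-invariant condition. It follows that $a^{2\alpha}=1$.
Thus $\tau'$ is orthogonal on $\fg_{-\alpha}$ and on~$\fg_{-2\alpha}$, and its eigenspaces there are nondegenerate.

Let $b$ and $c$ be the dimensions of the $(-1)$-eigenspaces in $\fg_{-\alpha}$ and~$\fg_{-2\alpha}$. The existence of
$\xi$ shows that $b>0$. Now $k$ acts trivially on~$\fg_{-2\alpha}$, because $2\alpha\pm\gamma$ is too long to be a root.
So $\tau'$ acts there as $m$ does, with determinant one since $\bM$ is connected. The dimension of $\fg_{-2\alpha}$ is odd,
so $\tau'$ fixes some $t$ with $t\cdot t\ne0$. Then $\tau'$ preserves the symplectic form~(i), and $b$ is even.

Finally, each $n\in\exp\overline\fn$ is uniquely $n_+\exp(x/2)$ with $\tau'n_+=n_+$ and $\tau'x=-x$, and then
$\tau'(n)^{-1}n=\exp x$. In the chart $(n_+,x)\mapsto nz_0$, the set $C$ is $\{x=0\}$, and $F^\circ$ is
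$\{\psi(x)\ne0\}$ by~(ii). This proves the claim. \end{proof}

\begin{proposition}\label{descent} If $X$ is not of the form~\eqref{exc}, then $[\Omega]$ is congruent to an integer
combination of classes $[C]$ of $\bK$-orbits of $\theta$-fixed points of~$Z$. \end{proposition}

\begin{proof} Start from $g=1$. Whenever $\Inv(g)$ contains a simple root which is not real, make a complex step.
Suppose that it contains none, and let $J$ be the set of real simple roots. Then $\theta_g$ sends each other simple root to
a positive root outside the span of~$J$. Looking at the coefficients of the simple roots not in~$J$, we see that it does so with every
positive root outside that span. Hence $J$ is a base of the system of real roots, and $\Inv(g)$ consists of real roots.
If $J$ is empty, we stop. Otherwise we make a real step, with $\alpha\in J$ chosen as below.
As $\Inv(g)$ shrinks each time, we get a finite tree whose leaves give orbits $C$ of $\theta$-fixed points.
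We use the standard coordinates $e_j$ for the root systems of types $B$, $C$ and~$BC$.

\emph{Nonreduced $\Sigma$.} Choose $\alpha\in J$ with $2\alpha\in\Sigma$. This is possible as long as
$\theta_ge_j=\pm e_j$ for all~$j$, because the real roots then form a system of type~$BC$. That property holds for $g=1$,
and survives conjugation by the Weyl group and multiplication by~$s_{e_j}$, so it always holds.
It also shows that complex steps occur only at roots $e_i-e_j$, where $T_\alpha\equiv1$ by (T2) and
Proposition~\ref{quad}. Since $\bK\cap\bP=\bM$ is connected, \eqref{conn} makes Lemma~\ref{nonred} applicable in every
real step. The assertion follows.

\emph{Reduced $\Sigma$.} Choose $\alpha\in J$ of maximal length. We claim that throughout the tree
\begin{equation}\label{star} \theta_g=\theta\quad\text{on $\fg^\gamma$, for each real root }\gamma. \end{equation}
A complex step preserves this, because $n_\alpha$ commutes with~$\theta$. In a real step, a new real root $\gamma$
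is an old one orthogonal to~$\alpha$. Then $\gamma\pm\alpha$ are not roots, for they would be real and longer than~$\alpha$.
So $\bG^\alpha$ centralizes~$\fg^\gamma$, and \eqref{star} is preserved again.

By~\eqref{star}, in a real step $\iota$ comes from the Cartan involution of $\mathfrak{so}(m_\alpha+1,1)$, that is, from the
reflection of $\CC^{m_\alpha+2}$ in a hyperplane. An isotropic line is orthogonal to its mirror image only if it lies
in the mirror. So $F$ is the disjoint union of $F^\circ$ and~$F^\iota$, and
\begin{equation}\label{rel}
[Q_g]+\sum_{g'}[Q_{g'}]=[\pi_\alpha^{-1}\pi_\alpha(Q_g)]\equiv0 .
\end{equation}
Together with Lemma~\ref{cstep}, this gives
$$ [\Omega]\equiv\sum_{\text{leaves}}\pm\,T_{\alpha_1}\cdots T_{\alpha_l}[C], $$
where $\alpha_1,\dots,\alpha_l$ are the roots of the complex steps on the way to the leaf.
By Proposition~\ref{quad} we are done, apart from the two families in~(T1).

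For $\mathfrak{sp}(p,p)$, we find as in the nonreduced case that $\theta_ge_j=\pm e_j$ throughout, all real steps being made
at roots~$2e_j$. So no complex step is made at a long root.

There remains $\mathfrak{so}(p,q)$ with $p-q\ge3$ odd. Let $\beta$ be the short simple root. Each leaf contributes
$\pm T_\beta^l[C]$, where $l$ now counts the complex steps at~$\beta$. Consider the number of real roots among
$e_1,\dots,e_q$. It is $q$ at the start and $0$ at a leaf. A complex step does not change it, and a real step at a long
root lowers it by $0$ or~$2$. A real step at $\beta$ is made only if no long root is real. In that case this number
is~$1$ and $\Inv(g)=\{\beta\}$, so the step is the last one.

If $q$ is even, there is consequently no real step at~$\beta$. By Lemmas \ref{cstep} and~\ref{rstep}, the number of short
roots in $\Inv(g)$ drops by two in a complex step at $\beta$ and is otherwise unchanged. Hence $l=q/2$.
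As $X$ is not of the form~\eqref{exc}, $l$ is even and $T_\beta^l\equiv1$.

If $q$ is odd, each leaf is reached by a real step at~$\beta$ from some~$g$. In that step $F^\iota$ is connected, so
$\pi_\beta^{-1}\pi_\beta(C)=Q_g\cup C$. Both orbits are simply connected: $C$ and $\pi_\beta(C)$ are flag varieties
of~$\bK$, and $Q_g$ fibres over $\pi_\beta(C)$ with fibre a complex sphere of dimension $p-q\ge3$.
Now $T_\beta[C]$ is the class of a $\bK$-equivariant complex supported on $Q_g\cup C$. It is therefore an integer
combination of $[Q_g]$ and~$[C]$, and by \eqref{rel} it is congruent to a multiple of~$[C]$.
The same then holds for $T_\beta^l[C]$. \end{proof}

\begin{theorem}\label{Texist} If $X$ is not of the form~\eqref{exc}, then one of $\pm\spr{\cdot,\cdot}_\circ$ is a
Moebius invariant semi-inner product. Every composition factor of $\HH_K$ with $\Dim=d$ is a unitary module
$\Gamma(Z,\cB_C)=A_\fq(0)$. \end{theorem}

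\begin{proof} The sheaves $\CC_C[\dim C]$ are simple, and the simple perverse sheaves which are not small form a basis
of the group of congruence classes. By Proposition~\ref{descent}, each composition factor of $\CC_\Omega[d]$ is thus small
or equal to some $\CC_C[\dim C]$. A module with $\Dim=d$ has a principal $e$ in its associated variety. Any covector over $e$
is generic, because $\dim\bG e=2d=\dim T^*Z$. So the second assertion follows from (A), (B) and~(C).

Take a simple $(\fg,K)$-quotient of~$\HH_K$. It is dual to a submodule of~$Y$, so it has $\Dim=d$ by Lemma~\ref{grY},
and is therefore unitary. Pull its inner product back to $\HH_K$ and average over the finite group $\tK/K$.
The result is a nonzero, positive semidefinite, invariant form. Now apply Theorem~\ref{Tuniq} and Lemma~\ref{infin}. \end{proof}

\begin{corollary} Let $X$ be not of the form~\eqref{exc}, and let $c$ be the number of irreducible components of~$\cN$.
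Then $\HH_K/\HH^0$ is the direct sum of $c$ inequivalent simple unitary $(\fg,K)$-modules. The $G$-invariant semi-inner
products on $\HH$ are the nonnegative combinations of their inner products. \end{corollary}

\begin{proof} Since $\tK/K$ is finite, $Y_0$ is a direct sum of simple $(\fg,K)$-modules. By Theorem~\ref{Texist},
each is unitary and has an irreducible associated variety $\mu(T^*_CZ)$, which is a component of~$\cN$.
As $\chi_e(Y_0)$ is one-dimensional for every principal~$e$, each component occurs exactly once.
Passing to duals gives the first claim. Every $(\fg,K)$-invariant form vanishes on $\HH^0$ by Lemma~\ref{grY}, so
the second follows from Schur's lemma and Lemma~\ref{infin}. \end{proof}

\begin{remark} For the disc $c=2$, corresponding to the holomorphic and the antiholomorphic Dirichlet integral.
For the real ball with $n>2$ the cone $\cN$ is an irreducible quadric, so $c=1$, and we recover the theorem of~\cite{BE}.
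\end{remark}

\section{The exceptional case}\label{except}
For the spaces \eqref{exc} the descent leaves one factor~$T_\beta$. We show that the obstruction is real by computing
a value of the character~$\chi_e$ in two ways.

\begin{theorem}\label{Texc} If $X$ is of the form~\eqref{exc}, then every $G$-invariant semi-inner product on $\HH$
is zero. In particular, the form \eqref{form} is indefinite. \end{theorem}

\begin{proof} Here $\bG=SO(V_+\oplus V_-)$ and $\bK=SO(V_+)\times SO(V_-)$, where $\dim V_+=p$ and $\dim V_-=q$.
The variety $Z$ consists of the isotropic flags of dimensions $1,\dots,q$. Choose vectors $v_{-q},\dots,v_q$ with
$v_i\cdot v_j=(-1)^i\delta_{i,-j}$, lying in $V_+$ for even index and in $V_-$ for odd index. Let $E$ be their span.
Its orthogonal complement $E'\subset V_+$ has even dimension $p-q-1\ge2$. Define $e\in\cN$ by
$$ ev_j=v_{j+1}\quad(j<q),\qquad ev_q=0,\qquad eE'=0. $$
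It lies in an $\mathfrak{sl}_2$-triple whose semisimple element acts by $2j$ on $v_j$ and by $0$ on~$E'$.
The eigenvalues of this element on $\fg$ are even, and the Jacobson--Morozov parabolic subalgebra of $e$ is the point $z\in Z$ given by
the flag spanned successively by $v_q,\dots,v_1$. As in Lemma~\ref{restr}, $e$ is a generic covector at~$z$, and
$\mu$ is an isomorphism over~$\bG e$. By (KR), $e$ is principal.

Let $\kappa$ act as $-1$ on $E$ and as a reflection $r$ on~$E'$. Its determinant is $(-1)^q=1$ on $V_-$ and
$(-1)^{q+1}\det r=1$ on~$V_+$. So $\kappa\in\bK$, and $\kappa$ commutes with~$e$.
Write $\fg=\bigwedge^2E\oplus(E\otimes E')\oplus\bigwedge^2E'$. The space $\fn_z\cap\fs$ is the sum of a subspace
of $\bigwedge^2E$, where $\kappa$ acts trivially, and of the $q/2$ spaces $v_j\otimes E'$ with $j>0$ odd, where it acts
as~$-r$. Therefore
\begin{equation}\label{sign} \det(\kappa\,|\,\fn_z\cap\fs)=\det(-r)^{q/2}=(-1)^{q/2}=-1. \end{equation}

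Suppose that there is a nonzero $G$-invariant semi-inner product. By Lemma~\ref{infin}, $\HH_K$ has a simple unitary
quotient, so $Y$ has a simple unitary submodule~$W$. Moving $W$ by an element of~$\tK$, we may assume that $e\in\AV(W)$.
By Lemma~\ref{grY}, $\chi_e(W)$ is trivial.

By~(C), $W$ is the space of sections of $\cB_{C'}$ for a closed $\bK$-orbit $C'$ in some flag variety $\bG/\bP'$.
We choose $\bP'$ so that it shares a Borel subgroup with~$\bP$. Being a composition factor of~$\HH_K$, the module $W$ is also
$\Gamma(Z,\cM)$ for a simple~$\cM$. By~(A), $\cM$ and $\cB_{C'}$ have the same pullback to the full flag variety.
Hence $\cM=\cB_C$, where $C\subset Z$ is smooth and has the same preimage in $\bG$ as~$C'$.
This preimage is stable under right multiplication by the group $\bP''$ generated by $\bP$ and~$\bP'$.
If $\bP''\ne\bP$, all covectors conormal to $C$ vanish on the fibres of $Z\to\bG/\bP''$, so none is generic.
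This is impossible, as $e\in\mu(T^*_CZ)$. So $\bP'\subset\bP$, and $C$ is the image of~$C'$, a single $\bK$-orbit.
It contains~$z$, and its conormal space there is $\fn_z\cap\fs$.

Let $N_C$ be the normal bundle of~$C$. Filter $\cB_C$ by the annihilators of the powers of the ideal of~$C$.
The associated graded sheaf is $\det N_C\otimes S(N_C)$. For the induced filtration of $W$ we get an equivariant inclusion
$$ 0\ne\gr W\subset\Gamma(T^*_CZ,\det N_C), $$
where $\det N_C$ is pulled back to~$T^*_CZ$. The right-hand side is finitely generated over $S(\fs)$ because $\mu$ is proper, so the filtration is good.
Moreover $\mu$ maps a dense open subset of $T^*_CZ$ isomorphically onto~$\bK e$. A nonzero $\bK$-stable module
of sections generates the line bundle on that orbit. Thus $\chi_e(W)$ is the fibre of $\det N_C$ at~$z$.
By~\eqref{sign}, $\kappa$ acts on it as~$-1$, a contradiction. \end{proof}

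Theorems \ref{Tuniq}, \ref{Texist} and~\ref{Texc} together give the theorem stated in the Introduction.

\begin{remark} For the Lie balls, $q=2$, the change of sign can be seen directly. Put $m=p-2$, $t=-2s-1$, and
$r_m(\nu,j)=(\frac m2+\nu)_j/(\frac m2-\nu)_j$, with the Pochhammer symbol. The representation of $SO(p)\times SO(2)$
with highest weight $(2,2,0,\dots,0;2j)$ occurs once in~$\HH_K$. Normalize the double integral in \eqref{form} to be $1$ for $f=h=1$.
By the factorization of intertwining operators into operators of rank one, it is equal on this representation
to the $L^2(\pX)$ product multiplied by
$$ r_1\big(\tfrac t2,j\big)\;r_1\big(\tfrac{(m+1)t}2,j\big)\;r_m\big(\tfrac{mt}2,2\big)\;r_m\big(\tfrac{(m+2)t}2,2\big). $$
For odd $m$ and $j\ge1$ this has a triple pole at $t=1$, which is the highest possible order. The second factor is regular there,
with the value $(\frac m2+1)_j/(-\frac m2)_j$. For $m\ge3$ this value is negative when $j=1$ and positive when $j=2$, while the signs of the
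other factors do not depend on~$j$. \end{remark}

\end{document}
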